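\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Neumaier graphs with bounded smallest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Neumaier graph is a non-complete edge-regular graph that contains a regular clique. Neumaier asked whether every such graph is strongly regular. Greaves and Koolen found infinitely many vertex-transitive counterexamples, while Abiad, De Bruyn, D'haeseleer and Koolen showed that no counterexample has smallest eigenvalue $-2$. We prove that every lower bound on the smallest eigenvalue leaves only finitely many vertex-transitive counterexamples. More generally, there is an absolute constant $c$ such that a Neumaier graph with smallest eigenvalue at least $-m$ and valency at least $m^c$, in which every vertex lies in a regular clique, is a complete multipartite graph, a Latin square graph or a Steiner graph. For $m<4$ we obtain finiteness with no assumption on the regular cliques; in particular, only finitely many counterexamples have smallest eigenvalue at least $-3$.
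\end{abstract}

\section{Introduction}

Our terminology for graphs and their spectra follows Brouwer and Haemers~\cite{BH}.

A $k$-regular graph on $n$ vertices is \emph{edge-regular} with parameters $(n,k,\lambda)$ if every edge lies in exactly $\lambda$ triangles. A clique $C$ is \emph{regular}, with \emph{nexus} $e\ge1$, if every vertex outside $C$ has exactly $e$ neighbors in $C$. A \emph{Neumaier graph} is a non-complete edge-regular graph with a regular clique. It is \emph{strictly Neumaier} if it is not strongly regular.

The basic examples are the regular complete multipartite graphs, the Latin square graphs and the Steiner graphs. By a theorem of Sims and Neumaier~\cite{N79}, these three families contain all but finitely many of the connected strongly regular graphs with a given smallest eigenvalue. In 1981, Neumaier~\cite{N81} proved that a vertex- and edge-transitive Neumaier graph is strongly regular, and he asked whether the same is true of every Neumaier graph.

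Greaves and Koolen~\cite{GK1} showed that it is not, by constructing infinitely many strictly Neumaier Cayley graphs. Further constructions appear in \cite{ACDKZ,EGKM,EGP,GK2,GT}. In several of them, including those of~\cite{ACDKZ,GK1,GK2}, the graphs have a \emph{spread}, which is a partition of the vertex set into regular cliques. On the positive side, Abiad, De Bruyn, D'haeseleer and Koolen~\cite{ADDK} proved that every Neumaier graph with smallest eigenvalue $-2$ is strongly regular. This leaves the problem of whether the theorem of Sims and Neumaier extends to Neumaier graphs: \emph{are there only finitely many strictly Neumaier graphs with smallest eigenvalue at least $-m$?} As far as we know, the result of~\cite{ADDK} is the only earlier one on this problem, and the case $m=3$ was open even for vertex-transitive graphs.

We solve the problem, for all $m$ and with a polynomial bound, for the graphs that are covered by their regular cliques.

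\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that the following holds for every real $m\ge2$. Let $G$ be a Neumaier graph with smallest eigenvalue at least $-m$ and valency $k\ge m^c$. If every vertex of $G$ lies in a regular clique, then $G$ is strongly regular, and it is a complete multipartite graph, a Latin square graph or a Steiner graph.
\end{thm}

This applies to the two classes from which the first counterexamples came.

\begin{cor}\label{cor:finite}
For every $m\ge2$, only finitely many strictly Neumaier graphs with smallest eigenvalue at least $-m$ are vertex-transitive or have a spread. Each of them has at most $(m^c+1)^2$ vertices.
\end{cor}

For small $m$ we solve the problem with no further assumption.

\begin{thm}\label{thm:four}
For every real $m<4$, only finitely many strictly Neumaier graphs have smallest eigenvalue at least $-m$.
\end{thm}

We do not know whether the assumption on regular cliques can also be dropped when $m\ge4$.

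The proofs start by covering the edges with large sets, called lines, which are cliques apart from a graph of bounded degree. Every vertex lies on the same number $r$ of lines. Each regular clique gives an approximate null vector of the vertex-line incidence matrix, and these vectors lie close to a space of bounded dimension. A rank argument then shows that a graph with many regular cliques has nexus $r-1$ or $r$. In these two cases we show that no edge is missing from any line.

Section~\ref{sec:tools} collects notation and known results, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:remarks} discusses the constant $c$ and the remaining case.

\section{Definitions and Tools}\label{sec:tools}

From here on, $m\ge2$ is real, and $G$ is a Neumaier graph with parameters $(n,k,\lambda)$, adjacency matrix $A$ and smallest eigenvalue at least $-m$. We fix a regular clique of order $s+1$ and nexus $e$. As $G$ is regular and not complete, $1\le e\le s<k$. The symbols $\one$ and $J$ denote an all-ones vector and an all-ones matrix, $\chi_X$ is the indicator vector of $X$, and $\circ$ is the entrywise product.

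A quantity is \emph{bounded}, or $O(1)$, if its absolute value is at most $m^{c'}$ for an absolute constant $c'$, and $O(f)$ stands for $f\cdot O(1)$. The constant $c$ of Theorem~\ref{thm:main} is chosen last. Thus $k$ exceeds every bounded quantity that occurs below.

A \emph{Steiner graph} has the blocks of a $2$-$(v,r,1)$ design as vertices, two blocks being adjacent when they meet. A \emph{Latin square graph} is the collinearity graph of a net; we include nets with two parallel classes.

Since $A+mI$ is positive semidefinite, there are vectors $v_x$ with $\|v_x\|^2=m$ and $\langle v_x,v_y\rangle=A_{xy}$ for $x\ne y$. For a non-empty set $X$ of vertices, let $v_X=|X|^{-1}\sum_{x\in X}v_x$. If $X$ induces a subgraph of average degree $d$, then $\|v_X\|^2=(m+d)/|X|$. If moreover some vertex $y$ is adjacent to all of $X$, then $\langle v_y,v_X\rangle=1$, and the Cauchy--Schwarz inequality gives
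\begin{equation}\label{eq:dense}
d\ge|X|/m-m .
\end{equation}

Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ} proved that a graph with average degree $d$ and smallest eigenvalue at least $-d^{\gamma}$ has a clique of order $d^{1-O(\gamma)}$. We need only the following consequence.

\begin{thm}[\cite{JMTZ}]\label{thm:JMTZ}
There are absolute constants $\gamma>0$ and $d_0$ such that every graph with average degree $d\ge d_0$ and smallest eigenvalue at least $-d^\gamma$ has a clique with at least $\sqrt d$ vertices.
\end{thm}

The facts in the next lemma are known, see~\cite{ADDK,GK1,N81}. We include the short proof.

\begin{lem}\label{lem:param}
The following hold.
\begin{enumerate}
\item[(i)] $e(n-s-1)=(s+1)(k-s)$ and $\lambda=s-1+(k-s)(e-1)/s$.
\item[(ii)] The regular cliques of $G$ are exactly its cliques of order $s+1$, and they all have nexus $e$.
\item[(iii)] The smallest eigenvalue of $G$ is at most $-k/s$, and equality implies that $G$ is strongly regular. In particular, $s\ge k/m$.
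\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be a clique of order $s+1$, and let $d(y)$ be the number of neighbors in $K$ of a vertex $y\notin K$. Then $\sum d(y)=(s+1)(k-s)$ and $\sum d(y)(d(y)-1)=(s+1)s(\lambda-s+1)$. Taking for $K$ our regular clique gives (i). The same two sums show that $\sum(d(y)-e)^2$ does not depend on $K$. So it is always $0$, and $K$ is regular with nexus $e$.

Put $\mu=ek/s$. By (i), $k(k-\lambda-1)=\mu(n-k-1)$ and
\[
\theta^2-(\lambda-\mu)\theta-(k-\mu)=(\theta-s+e)(\theta+k/s).
\]
Thus $\mu$ is determined by $(n,k,\lambda)$, and so is the unique negative root $-k/s$. Hence all regular cliques have the same order, which completes (ii).

The matrix $F=A^2-(\lambda-\mu)A-(k-\mu)I-\mu J$ vanishes on the diagonal and on the edges, and $F\one=0$. Therefore
\[
0=\tr\bigl((A-(s-e)I)F\bigr)=\sum_\theta(\theta-s+e)^2(\theta+k/s),
\]
where $\theta$ runs over the eigenvalues of $A$ on $\one^\perp$. If none of them is less than $-k/s$, then every term is $0$. In that case $F=0$, so $G$ is strongly regular, and its smallest eigenvalue, being negative, is $-k/s$.
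\end{proof}

Let $a=\lceil2m^2\rceil$ and $\ell=3a^2$. A \emph{quasi-clique} is a set $Q$ of at least $\ell$ vertices such that each vertex of $Q$ is non-adjacent to at most $a$ vertices of $Q$, itself included, and each vertex outside $Q$ has fewer than $a$ neighbors in $Q$. The following lemma is a form of the structure theory of Hoffman~\cite{H} and of Kim, Koolen and Yang~\cite{KKY}. We prove it in order to keep the constants polynomial.

\begin{lem}\label{lem:quasi}
The following hold.
\begin{enumerate}
\item[(i)] If $K$ is a clique with $|K|\ge\ell$, then some quasi-clique contains $K$ and all vertices adjacent to the whole of $K$.
\item[(ii)] Two distinct quasi-cliques share fewer than $2a$ vertices.
\item[(iii)] Every vertex lies in at most $m^2$ quasi-cliques.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that there are no disjoint sets $X,Z$ of size $a$ and vertex $y\notin X\cup Z$ such that $X$ is completely joined to $Z\cup\{y\}$ and $y$ has no neighbor in $Z$. Indeed, we would have $\|v_X-v_Z\|^2\le2(m-1)/a<1/m$ and $\langle v_y,v_X-v_Z\rangle=1$, contrary to the Cauchy--Schwarz inequality. Call such a triple $(X,Z,y)$ \emph{forbidden}.

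(i) Let $Q$ consist of the vertices that are non-adjacent to at most $a$ vertices of $K$. Suppose that $y\in Q$ is non-adjacent to a set $Z\subseteq Q\setminus\{y\}$ of size $a$. At least $\ell-a(a+1)\ge a$ vertices of $K$ are adjacent to all of $Z\cup\{y\}$, which gives a forbidden triple.

Now let $y\notin Q$. It has more than $a$ non-neighbors in $K$, and therefore fewer than $a$ neighbors in $K$. Suppose that $y$ is adjacent to a set $X\subseteq Q$ of size $a$. At least $\ell-a^2-a\ge a$ vertices of $K$ are adjacent to all of $X$ and not to $y$, which again gives a forbidden triple. Hence $Q$ is a quasi-clique.

(ii) If $y\in P\setminus Q$, then $y$ has fewer than $a$ neighbors and at most $a$ non-neighbors in $P\cap Q$.

(iii) Suppose that $x$ lies in distinct quasi-cliques $Q_1,\dots,Q_p$ with $p=\lfloor m^2\rfloor+1$. Choose successively neighbors $y_i\in Q_i$ of $x$ that lie in no other $Q_j$ and are non-adjacent to $y_1,\dots,y_{i-1}$. This is possible because at most $a+3a(p-1)<\ell$ vertices of $Q_i$ are excluded. We get an induced star with eigenvalue $-\sqrt p<-m$, contrary to interlacing.
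\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:four}}\label{sec:proofs}

Let $k\ge m^c$. By Lemma~\ref{lem:param}, both $s$ and $\lambda\ge s-1$ exceed every bounded quantity that occurs. We call the quasi-cliques of $G$ \emph{lines}. The three lemmas that follow make no assumption on the number of regular cliques.

\begin{lem}\label{lem:lines}
Every line has $\lambda+O(1)$ vertices, every edge lies in exactly one line, and all vertices lie on the same number $r\le m^2$ of lines. If $e\ge a$, then $G$ is complete multipartite.
\end{lem}

\begin{proof}
For an edge $xy$, let $X$ be the set of common neighbors of $x$ and $y$ that lie in no line containing both. By Lemma~\ref{lem:quasi}(i), $X$ contains no clique of order $\ell$. So $|X|$ is bounded, by \eqref{eq:dense} and Theorem~\ref{thm:JMTZ}. With Lemma~\ref{lem:quasi}(ii) and (iii), we obtain
\begin{equation}\label{eq:lambda}
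\lambda=\sum_{Q\ni x,y}|Q|+O(1),
\end{equation}
where the sum is over lines.

Let $Q$ be a line and $x\in Q$. Since $a+2am^2<\ell$, some neighbor $y\in Q$ of $x$ lies on no other line through $x$. Thus $|Q|=\lambda+O(1)$. Now \eqref{eq:lambda} shows that every edge lies in exactly one line. A vertex on $r$ lines therefore has valency $r\lambda+O(1)$, so $r$ is the same for all vertices.

Let $e\ge a$. A line containing a regular clique then contains every vertex, so the complement $\overline G$ has valency less than $a$. Any two distinct non-adjacent vertices of $\overline G$ have $n-2k+\lambda$ common neighbors in $\overline G$. This number is $0$, because $n>a^2$ and so some two vertices are not within distance $2$ in $\overline G$. Hence $\overline G$ is a disjoint union of cliques of equal order.
\end{proof}

A regular complete multipartite graph is strongly regular, so we assume $e<a$ in the rest of this section. Then every regular clique is a line, and it meets any other line in at most one vertex. Also $r\ge2$, since $k>s$. For a line $Q$ put $\delta_Q=|Q|-s-1$, and put $\kappa=k-rs$. Lemma~\ref{lem:param}(i) gives $\lambda=s+O(1)$, so $\delta_Q$ and $\kappa$ are bounded. It also shows that $\kappa(e-1)/s$ is an integer, which must then be $0$. Hence
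\begin{equation}\label{eq:param}
\lambda=s-1+(r-1)(e-1),\qquad n=\frac{r-1}{e}\,s^2+O(s),\qquad\text{and}\quad\kappa=0\ \text{ if } e\ge2 .
\end{equation}

Let $N$ be the vertex-line incidence matrix, and write
\[
NN^\top=A+rI+H .
\]
If $x$ and $y$ are distinct and non-adjacent, then $H_{xy}$ is the number of lines containing both. All other entries of $H$ are $0$. Let $h(x)=\sum_yH_{xy}$, so that $h(x)\le ra$. Taking row sums gives
\begin{equation}\label{eq:degree}
\sum_{Q\ni x}\delta_Q=\kappa+h(x).
\end{equation}
For a regular clique $C$, let $\cM(C)$ be the set of lines other than $C$ that meet $C$. It has $(r-1)(s+1)$ members. Evaluating $NN^\top\chi_C$ at a vertex $y\notin C$ gives
\begin{equation}\label{eq:meet}
\bigl|\{Q\in\cM(C):y\in Q\}\bigr|=e+(H\chi_C)_y .
\end{equation}
In particular, $e\le r$.

\begin{lem}\label{lem:variance}
If $h(x)=0$ for all but a bounded number of the vertices $x$ of a line $Q$, then $\delta_Q\le0$. If $H=0$ and $\kappa=0$, then $G$ is strongly regular and every line is a regular clique.
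\end{lem}

\begin{proof}
Let $K=\{x\in Q:h(x)=0\}$, so that $|K|=s+O(1)$. Each vertex of $K$ is adjacent to all other vertices of $Q$. For $y\notin Q$, let $d(y)$ be the number of neighbors of $y$ in $K$. By \eqref{eq:param},
\begin{align*}
\sum d(y)&=|K|(k-|Q|+1)=(r-1)s^2+O(s),\\
\sum d(y)(d(y)-1)&=|K|(|K|-1)(\lambda-|Q|+2)=\bigl((r-1)(e-1)-\delta_Q\bigr)s^2+O(s).
\end{align*}
With the estimate for $n$, we get $0\le\sum(d(y)-e)^2=-\delta_Qs^2+O(s)$. As $\delta_Q$ is an integer, $\delta_Q\le0$.

Now let $H=0$ and $\kappa=0$. Then $A+(k/s)I=NN^\top$ is positive semidefinite, so $G$ is strongly regular by Lemma~\ref{lem:param}(iii). All lines are cliques with $\delta_Q\le0$, and \eqref{eq:degree} gives $\delta_Q=0$. By Lemma~\ref{lem:param}(ii) they are regular.
\end{proof}

For lines $P$ and $Q$, let $g(P,Q)=\chi_P^\top H\chi_Q\ge0$. Then $\sum_Qg(P,Q)=r\sum_{x\in P}h(x)=O(s)$. So for each $P$ there are only $O(1)/\varepsilon$ lines $Q$ with $g(P,Q)>\varepsilon s$. A greedy choice now gives the following.
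\begin{itemize}
\item[($\ast$)] If $p$ and $1/\varepsilon$ are bounded, then there is a bounded $p'$ such that among any $p'$ regular cliques there are $p$ with $g(C,D)\le\varepsilon s$ for any two of them.
\end{itemize}

The next lemma is the main step. Its last part adapts the usual proof of the absolute bound for two-distance sets~\cite{DGS}.

\begin{lem}\label{lem:rank}
If $e\le r-2$, then the number of regular cliques of $G$ is bounded.
\end{lem}

\begin{proof}
Write $N^\top N=sI+W$. The entries of $W$ are bounded, and by \eqref{eq:param} there are $O(s)$ lines. So each row of $W$ has norm $O(\sqrt s)$, and $\tr W^2=O(s^2)$. Let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces of $W$ with eigenvalue at most $-s/2$. Its rank $d$ is at most $4s^{-2}\tr W^2$, which is bounded.

For a regular clique $C$, define a vector indexed by the lines by
\[
z_C=N^\top\chi_C-(s+r-e)u_C-\frac er\one ,
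\]
where $u_C$ is the unit vector at $C$. Since $A\chi_C=(s-e)\chi_C+e\one$, we have $Nz_C=H\chi_C$. Therefore
\begin{equation}\label{eq:z}
(sI+W)z_C=\bigl(g(C,Q)\bigr)_Q .
\end{equation}
The right side has norm $O(s)$. The eigenvalues of $sI+W$ on the kernel of $\Pi$ exceed $s/2$, so $\|(I-\Pi)z_C\|=O(1)$. Reading \eqref{eq:z} at a line $D$, we obtain
\begin{equation}\label{eq:approx}
z_C(D)=R_{CD}+\frac{g(C,D)}s+O(s^{-1/2}),\qquad\text{where}\quad R_{CD}=-\frac1s(W\Pi z_C)(D).
\end{equation}
The matrix $R$ has rank at most $d$.

Let $p=(d+1)^2+1$ and $\varepsilon=1/(8rp)$. Suppose that there are enough regular cliques to apply ($\ast$), and restrict all matrices to the $p$ cliques that it provides. Note that $g(C,C)=0$. Put $Y_{CD}=z_C(D)+e/r$. Then $Y_{CD}=|C\cap D|\in\{0,1\}$ for $C\ne D$, and $Y_{CC}=e+1-r$. Hence
\[
Y\circ(Y-J)=(r-e-1)(r-e)I,\qquad\text{with}\quad(r-e-1)(r-e)\ge2 .
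\]
By \eqref{eq:approx}, the entries of $Y'=R+(e/r)J$ differ from those of $Y$ by at most $2\varepsilon$. So the entries of $Y'\circ(Y'-J)$ differ from those of $Y\circ(Y-J)$ by at most $2\varepsilon(2r+2)<1/p$. Thus $Y'\circ(Y'-J)$ is strictly diagonally dominant and has rank $p$. But $Y'$ and $Y'-J$ both have rank at most $d+1$, so their entrywise product has rank at most $(d+1)^2<p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that every vertex lies in a regular clique. Then there are at least $n/(s+1)\ge s/e$ regular cliques, so Lemma~\ref{lem:rank} gives $e\in\{r-1,r\}$. In each case we show that $H=0$ and $\kappa=0$.

\medskip\noindent\emph{The case $e=r$.}

Here $\kappa=0$ by \eqref{eq:param}. By \eqref{eq:meet}, $H\chi_C=0$ for every regular clique $C$, and so $H=0$. By Lemma~\ref{lem:variance}, $G$ is strongly regular and all lines are regular cliques. Now \eqref{eq:meet} shows that any two lines meet, necessarily in one vertex. So the lines are the points, and the vertices are the blocks, of a $2$-design with block size $r$ and index $1$. Thus $G$ is a Steiner graph.

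\medskip\noindent\emph{The case $e=r-1$.}

Call two regular cliques \emph{parallel} if they are equal or disjoint.

\begin{claim}\label{cl:parallel}
Parallel regular cliques $C,D$ satisfy $\cM(C)=\cM(D)$, and parallelism is an equivalence relation. If a regular clique contains a vertex $x$ with $h(x)>0$, then its class has at most $ra$ members.
\end{claim}

\begin{proof}
Let $C$ and $D$ be disjoint. By \eqref{eq:meet}, each $y\in D$ lies on at least $r-1$ lines of $\cM(C)$, and $D$ is not one of them. So $\cM(D)\subseteq\cM(C)$, and equality holds by symmetry. Since a regular clique is parallel to $C$ exactly when it is not in $\cM(C)$, the relation is transitive.

Let $x\in C$ and $H_{xy}>0$. Then $y\notin C$, and by \eqref{eq:meet} all $r$ lines through $y$ belong to $\cM(C)$. If $D$ is parallel to $C$, then these lines belong to $\cM(D)$. Hence $y\notin D$ and $(H\chi_D)_y=1$. The cliques $D$ are pairwise disjoint, so there are at most $h(y)\le ra$ of them.
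\end{proof}

\begin{claim}\label{cl:classes}
The number of parallel classes is bounded.
\end{claim}

\begin{proof}
Otherwise we apply ($\ast$) to representatives of the classes, with $\varepsilon=(r+1)^{-2}$. This gives pairwise intersecting regular cliques $C_1,\dots,C_{r+1}$ with $g(C_i,C_j)\le\varepsilon s$. By \eqref{eq:param}, $n=s^2+O(s)$, so there are $rs+O(1)$ lines. Hence the set $\cP_i$ of lines outside $\cM(C_i)$ has $s+O(1)$ members.

Let $i\ne j$. At least $s-\varepsilon s$ vertices $y\in C_j\setminus C_i$ have $(H\chi_{C_i})_y=0$. By \eqref{eq:meet}, each of them lies on a line of $\cP_i$. These lines differ from $C_j$, because $C_j\in\cM(C_i)$. So they are distinct and belong to $\cM(C_j)$. Therefore $|\cP_i\cap\cP_j|\le\varepsilon s+O(1)$, and
\[
|\cP_1\cup\dots\cup\cP_{r+1}|\ge(r+1)s-\binom{r+1}2\varepsilon s-O(1)\ge\Bigl(r+\frac12\Bigr)s-O(1).
\]
This is more than the number of lines.
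\end{proof}

By Claims~\ref{cl:parallel} and~\ref{cl:classes}, the vertices $x$ with $h(x)>0$ are covered by a bounded number of regular cliques. A line that is not a regular clique meets each of these at most once. So Lemma~\ref{lem:variance} gives $\delta_Q\le0$ for every line $Q$.

If $e\ge2$, then $\kappa=0$ by \eqref{eq:param}. Let $e=1$, so that $r=2$. By Claim~\ref{cl:classes}, some class has more than $ra$ members. Take two of them, $C$ and $D$. By Claim~\ref{cl:parallel}, $h$ vanishes on $C\cup D$, and a line $Q\in\cM(C)$ meets $C$ and $D$ in vertices $x$ and $y$. Each of $x,y$ is adjacent to the rest of $Q$, and a common neighbor outside $Q$ would lie in $C\cap D=\emptyset$. Hence $|Q|-2=\lambda=s-1$, that is, $\delta_Q=0$. Now \eqref{eq:degree} at $x$ gives $\kappa=0$ in this case too.

Since $\kappa=0$ and $\delta_Q\le0$ for all $Q$, \eqref{eq:degree} gives $H=0$. By Lemma~\ref{lem:variance}, $G$ is strongly regular and all lines are regular cliques. By \eqref{eq:meet}, each parallel class partitions the vertex set, and lines from different classes meet exactly once. So the lines form a net with $r$ parallel classes, and $G$ is a Latin square graph.
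\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If $G$ is vertex-transitive or has a spread, then every vertex lies in a regular clique. If it is also strictly Neumaier, then $k<m^c$ by Theorem~\ref{thm:main}. By Lemma~\ref{lem:param}(i), $n\le(s+1)(k-s+1)\le(k+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We may assume $2\le m<4$. Since $n\le(k+1)^2$, it suffices to show that $G$ is strongly regular when $k$ is large in terms of $m$.

For a vertex $x$ and a line $Q$, the product $\langle v_x,v_Q\rangle$ is $1+O(1/s)$ if $x\in Q$, and $O(1/s)$ otherwise. Averaging over $x\in P$ shows that $\langle v_P,v_Q\rangle$ is $1+O(1/s)$ if $P=Q$, and $O(1/s)$ otherwise. Hence the vectors $v'_x=v_x-\sum_{Q\ni x}v_Q$ satisfy
\[
\langle v'_x,v'_y\rangle=(A+mI-NN^\top)_{xy}+O(1/s)=\bigl((m-r)I-H\bigr)_{xy}+O(1/s).
\]
From $\|v'_x+v'_y\|^2\ge0$ we get $r+H_{xy}\le m+O(1/s)<4$ for all $x\ne y$. So either $r=3$ and $H=0$, or $r=2$ and the entries of $H$ are at most $1$. Fix a regular clique $C$.

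\medskip\noindent\emph{The case $r=3$.}

By Lemma~\ref{lem:variance} and \eqref{eq:param}, it suffices to prove $\kappa=0$ when $e=1$. Then $\lambda=s-1$ and $n=2s^2+O(s)$. Call a triangle \emph{proper} if it is not contained in a line. Every line $Q$ is a clique, so each of its edges lies in exactly $-\delta_Q$ proper triangles. In particular $\delta_Q\le0$, and $\kappa\le0$ by \eqref{eq:degree}. Summing \eqref{eq:degree} over all vertices gives $\sum_Q\delta_Q|Q|=\kappa n$. So the number $T$ of proper triangles satisfies
\[
3T=-\sum_Q\delta_Q\binom{|Q|}2=|\kappa|s^3+O(s^2).
\]
Summing \eqref{eq:degree} over $C$ gives $\sum_{Q\in\cM(C)}\delta_Q=\kappa(s+1)$. So there are $|\kappa|s^3/2+O(s^2)$ pairs formed by a proper triangle and one of its sides lying on a line of $\cM(C)$.

By \eqref{eq:meet}, a vertex outside $C$ lies on only one line of $\cM(C)$. Hence a proper triangle disjoint from $C$ has at most one such side. Only $O(s^2)$ proper triangles meet $C$. Therefore $|\kappa|s^3/2\le|\kappa|s^3/3+O(s^2)$, and $\kappa=0$.

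\medskip\noindent\emph{The case $r=2$.}

Any two lines now share at most one vertex. For an edge $xy$ on a line $Q$, let $\alpha(x,y)$ be the number of vertices of $Q\setminus\{x,y\}$ that are not common neighbors of $x$ and $y$, and let $\beta(x,y)$ be the number of common neighbors outside $Q$. A common neighbor outside $Q$ lies on the second line through $x$ and on the second line through $y$, so $\beta(x,y)\le1$. By \eqref{eq:param},
\begin{equation}\label{eq:two}
\delta_Q=\alpha(x,y)-\beta(x,y)+e-1 .
\end{equation}

Let $e=2$. Then $\kappa=0$, and \eqref{eq:two} gives $\delta_Q\ge0$ for all $Q$. By \eqref{eq:meet}, $H\chi_C=0$ and every line other than $C$ meets $C$. Applying \eqref{eq:degree} to the vertices of $C$ shows that $\delta_Q=0$ for all $Q$. Applying it to the other vertices gives $H=0$, and Lemma~\ref{lem:variance} finishes this case.

Let $e=1$. Let $\cP$ be the set of lines outside $\cM(C)$, and let $Z$ be the set of vertices whose two lines both belong to $\cM(C)$. By \eqref{eq:meet}, the lines of $\cP$ partition $V(G)\setminus Z$, and $|Z|\le\sum_{x\in C}h(x)=O(s)$.

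Take $P\in\cP$. Its vertices lie on distinct lines of $\cM(C)$, so $|P|\le s+1$. Two lines of $\cM(C)$ can meet only in $Z$, so at most $|Z|$ edges $xy$ of $P$ have $\beta(x,y)=1$. As $P$ has $s^2/2+O(s)$ edges, \eqref{eq:two} gives $\delta_P\ge0$. Hence $|P|=s+1$, and $P$ meets every line of $\cM(C)$.

It follows that $|\cP|=(n-|Z|)/(s+1)=s+O(1)$. So each $Q\in\cM(C)$ contains $|Q|-|\cP|=O(1)$ vertices of $Z$, and it meets only a bounded number of the other lines of $\cM(C)$. Thus every $x\in P$ has a neighbor $y\in P$ with $\beta(x,y)=0$, and \eqref{eq:two} gives $\alpha(x,y)=0$. Therefore $P$ is a clique, and it is regular by Lemma~\ref{lem:param}(ii).

If $y\in Z$, then both lines through $y$ meet every $P\in\cP$. By \eqref{eq:meet} for $P$, we get $(H\chi_P)_y=1$ for all $P\in\cP$. This gives $h(y)\ge|\cP|$, which is impossible. So $Z$ is empty and $\cP$ is a spread. By Theorem~\ref{thm:main}, $G$ is strongly regular.
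\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We have not computed $c$, which depends on the constant $\gamma$ of Theorem~\ref{thm:JMTZ}. That theorem is used once, to bound $|X|$ in Lemma~\ref{lem:lines}. The set $X$ has no coclique with more than $m^2$ vertices, so Ramsey's theorem can be used instead. This gives all of our finiteness statements, with a weaker bound on $k$.

One cannot take $c<2$, as a construction of Greaves and Koolen~\cite{GK2} shows. For a prime power $q\equiv1\pmod4$, the Taylor graph obtained from the Paley graph of order $q$ is an antipodal double cover of $K_{q+1}$, with $\lambda=(q-1)/2$ and smallest eigenvalue $-\sqrt q$. Take $(q+3)/4$ copies of it, and turn the union of the copies of each antipodal pair into a clique. The result is a strictly Neumaier graph with a spread, with valency $(3q+1)/2$, and with smallest eigenvalue at least $-\sqrt q-1$. These graphs have $k/s<3$. So the bound on the smallest eigenvalue in Theorem~\ref{thm:main} cannot be weakened to the bound $k/s\le m$ that it implies.

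For $m\ge4$ we leave open whether there can be infinitely many strictly Neumaier graphs with smallest eigenvalue at least $-m$ in which some vertex lies in no regular clique. A large graph of this kind still has the lines of Lemma~\ref{lem:lines}. By Lemma~\ref{lem:rank}, it has only a bounded number of regular cliques unless its nexus is $r-1$ or $r$.

\end{document}
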